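\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{On integrable Hamiltonian equations with higher nonlocalities\\ in 2+1 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all Hamiltonian equations
$$
u_t=\partial_x\left(\frac{\delta H}{\delta u}\right),\quad H=\int h(u,w_1,\dots,w_n)\,dxdy,\quad w_k=\partial_x^{-1}\partial_y\,p_k(u,w_1,\dots,w_{k-1}),
$$
that have a non-degenerate dispersion relation and are integrable by hydrodynamic reductions. The number $n$ and the functions $h,p_1,\dots,p_n$ are arbitrary. For $n=1$, $p_1=u$, Gormley, Ferapontov and Novikov found six nonlinear equations, each with a higher commuting flow. We embed each of them in an explicit infinite hierarchy of Hamiltonians in involution, and prove that every nonlinear integrable equation, for every $n$, belongs to one of these hierarchies. In the original class we also show that a single higher symmetry implies integrability.
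\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Formulation of the problem}

Let $\Theta=\partial_x^{-1}\partial_y$. The subject of this paper is the class of equations
\begin{equation}\label{eq}
u_t=\partial_x\left(\frac{\delta H}{\delta u}\right),\quad H=\int h(u,w_1,\dots,w_n)\,dxdy,\quad w_k=\Theta\,p_k(u,w_1,\dots,w_{k-1}).
\end{equation}
Nested nonlocalities of this kind were singled out by Mikhailov and Yamilov \cite{MY} as the ones occurring in integrable hierarchies in 2+1 dimensions.

To write (\ref{eq}) in local form, set $F=h+\sum v_kp_k$ and define $v_n,\dots,v_1$ successively by $v_k=\Theta F_{w_k}$. Then $\delta h=F_u\delta u+\sum(F_{w_k}\delta w_k-v_k\delta p_k)$. The sum integrates to zero since $\Theta$ is symmetric, so $\delta H/\delta u=F_u$. We obtain the quasilinear system
\begin{equation}\label{sys}
u_t=g_x,\qquad W_x=\Pi_y,
\end{equation}
where
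$$
g=F_u,\qquad W=(w_1,\dots,w_n,v_n,\dots,v_1),\qquad \Pi=(p_1,\dots,p_n,F_{w_n},\dots,F_{w_1}).
$$
It is triangular: each component of $\Pi$ depends only on $u$ and the preceding components of $W$. All functions are complex analytic. We work near a point of the space of variables $U=(u,W)$, and take this point as the origin (constant shifts of $v_k$ are absorbed into $h$).

The case $n=1$, $p_1=u$ was solved by Gormley, Ferapontov and Novikov \cite{GFN}. They showed that every non-quadratic integrable density $h(u,w)$ with $h_{ww}\neq0$ is equivalent to one of
\begin{equation}\label{six}
\tfrac12w^2+\tfrac16u^3,\quad w^2+u^2w-\tfrac14u^4,\quad uw^2+\beta u^7,\quad e^w,\quad ue^w,\quad \sigma(u;0,g_3)e^w,
\end{equation}
where $\sigma$ is the Weierstrass function. The equivalences are rescalings, translations of $u$ and $w$, shears of $x$ along $y$, and addition of $u^2$, $uw$ and affine terms to $h$. For each density they also found one commuting flow, of type (\ref{eq}) with $n=2$. Related results concern first-order Lagrangians \cite{FKT}, two-component Hamiltonian systems \cite{FOS}, and second-order Lagrangians \cite{FPX}, which include the densities $h(u,\Theta u,\Theta^2u)$. In all these works the number of fields is fixed in advance. Our aim is to classify integrable equations (\ref{eq}) with no restriction on the number of nonlocalities or on the functions $p_k$.

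\subsection{Approaches to dispersionless integrability}

\noindent{\bf The method of hydrodynamic reductions} \cite{GT,FK}. A reduction of (\ref{sys}) is a map $U(R^1,\dots,R^N)$ taking all solutions of two commuting systems
$$
R^i_y=\mu^i(R)R^i_x,\qquad R^i_t=\lambda^i(R)R^i_x
$$
to solutions of (\ref{sys}). With $\partial_i=\partial/\partial R^i$, commutativity means that
\begin{equation}\label{comm}
\Gamma_{ij}:=\frac{\partial_j\mu^i}{\mu^j-\mu^i}=\frac{\partial_j\lambda^i}{\lambda^j-\lambda^i},\qquad i\ne j.
\end{equation}
The resulting equations for $U$ and $\mu^i$ form the Gibbons--Tsarev (GT) system. We call (\ref{sys}) \emph{integrable} if its GT-system is involutive for every $N$.

By triangularity there is a unique vector field $r_\mu$ on the $U$-space such that
$$
r_\mu u=1,\qquad r_\mu W=\mu\,r_\mu\Pi,
$$
and it is polynomial in the parameter $\mu$. We introduce the polynomials
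$$
\lambda(\mu)=r_\mu g,\qquad \pi(\mu)=r_\mu\Pi .
$$
Substitution into (\ref{sys}) shows that a reduction is characterised by (\ref{comm}) and
\begin{equation}\label{red}
\partial_iU=r_{\mu^i}\,\partial_iu,\qquad \lambda^i=\lambda(\mu^i).
\end{equation}
We assume that (\ref{sys}) is \emph{non-degenerate}: the dispersion polynomial $\lambda$ has degree at least two at the origin. In the setting of \cite{GFN} this is the condition $h_{ww}\ne0$.

\medskip
\noindent{\bf The symmetry approach.} We use the symbolic representation \cite{SW,MN,W}. A term of degree $N\ge1$ in $u$ is encoded by a symmetric function of $N$ pairs $(\xi_i,\eta_i)$. The symbol of $u$ is $1$, products become symmetrised products, and $\partial_x,\partial_y$ multiply symbols by $\sum\xi_i,\sum\eta_i$. Let $\mathcal A$ be the algebra of formal series whose symbols are rational, with denominators that are products of partial sums $\xi_I=\sum_{i\in I}\xi_i$. It is closed under $\partial_x^{\pm1}$, $\partial_y$ and substitution into analytic functions vanishing at the origin. A \emph{symmetry} of (\ref{eq}) is a commuting flow $u_\tau=K$ with $K\in\mathcal A$. Thus any number of derivatives and $x$-integrations is allowed, but explicit dependence on $x,y,t$ is not.

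For a density built from $u$ using $\partial_x,\partial_y,\Theta$, the integral is defined by restricting symbols first to $\sum\eta_i=0$ and then to $\sum\xi_i=0$. It annihilates the images of these three operators and makes $\Theta$ symmetric; we put $\Theta1=0$. Hamiltonians and their Poisson brackets are understood in this formal sense. As usual, Hamiltonians in involution generate commuting flows.

\medskip
\noindent{\bf Dispersionless Lax pairs} will be written parametrically, as $S_x=P$, $S_y=Q$, $S_t=B$, where $P,Q,B$ depend on the fields and on a parameter $\mu$. Eliminating $\mu$ gives two Hamilton--Jacobi equations. Given the relations defining the nonlocalities, their compatibility must be equivalent to the equation for $u_t$.

\subsection{Summary of the main results}

Primes denote derivatives in $\mu$, and $f[\mu,\nu]$, $f[\mu,\mu,\nu]$ are divided differences. For a polynomial $c$ of degree at most three, $c(\mu_1,\mu_2,\mu_3)$ is its polar form: it is symmetric, affine in each argument, and equals $c$ on the diagonal. In particular, $c(\mu,\mu,\nu)=c(\mu)+\frac13(\nu-\mu)c'(\mu)$. The field $r_\nu$ acts on the coefficients of polynomials.

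Whatever the value of $n$, integrability is controlled by a single cubic.

\begin{theorem}\label{t1}
System (\ref{sys}) is integrable if and only if there is a polynomial $c(\mu)$ of degree at most three, with coefficients analytic in $U$, such that for all $\mu,\nu$
\begin{align}
r_\nu c&=\tfrac12cc''-\tfrac13c'^2,\label{I1}\\
r_\nu\lambda(\mu)&=c(\mu,\mu,\nu)\,\lambda[\mu,\mu,\nu],\label{I2}\\
r_\nu\pi(\mu)&=\frac{c(\mu,\nu,\nu)\,\pi[\mu,\nu]-c(\mu,\mu,\nu)\,\pi'(\mu)}{\nu-\mu}.\label{I3}
\end{align}
\end{theorem}

The proof is given in Section \ref{s1}. To solve these conditions, take a non-zero polynomial $c(\mu,u)$ of degree at most three in $\mu$ satisfying
\begin{equation}\label{ode}
c_u=\tfrac12cc''-\tfrac13c'^2.
\end{equation}
For $s=c^{1/3}$ this reads $(s^{-2})_u=-s''$, so there are functions $P(\mu,u)$, $Q(\mu,u)$ with
\begin{equation}\label{PQ}
dP=s^{-2}d\mu-s'\,du,\qquad dQ=\mu\,dP+s\,du.
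\end{equation}
Put $c_0=c(\cdot,0)$ and $s_0=s(z,0)$. Given variables $q_1,q_2,\dots$, define a Laurent series $m(z;u,q)$ in $1/z$, equal to $z$ at the origin, and then functions $\rho_k$, by
\begin{equation}\label{gen}
Q(m,u)=Q(z,0)-s_0\sum_{k\ge1}q_kz^{-k},\qquad P(m,u)=P(z,0)-s_0\sum_{k\ge1}\rho_kz^{-k}.
\end{equation}

\begin{theorem}\label{t2}
We have $\rho_1=u$ and $\rho_k=\rho_k(u,q_1,\dots,q_{k-1})$. Define nonlocalities by $q_k=\Theta\rho_k$, and let $\mathcal H_c$ be the linear span of
$$
\int u^2\,dxdy,\qquad \int uq_1\,dxdy,\qquad H_k=\int\rho_k\,dxdy\quad(k\ge1).
$$

\noindent(a) Every polynomial is the dispersion polynomial, at the origin, of a flow from $\mathcal H_c$.

\noindent(b) Every non-degenerate flow from $\mathcal H_c$ is integrable.

\noindent(c) All these flows have dispersionless Lax pairs, and all Hamiltonians in $\mathcal H_c$ are in involution.
\end{theorem}

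This is proved in Section \ref{s2}. The cases $c=1$ and $c=\mu^3$ give the classical dispersionless KP and Toda flows \cite{TT}, and expanding $S_x,S_y$ at a puncture is a standard device of Whitham theory \cite{Kr}. Our main result, proved in Section \ref{s3}, is that there are no other examples.

\begin{theorem}\label{t3}
Let system (\ref{sys}) be integrable, with arbitrary $n,h,p_1,\dots,p_n$. Then one of the following holds.

\noindent(a) Equation (\ref{eq}) is linear: $u_t=\ell(\Theta)u_x$ for a polynomial $\ell$ with constant coefficients.

\noindent(b) For some non-zero solution $c$ of (\ref{ode}) we have $H\in\mathcal H_c$, and each $w_k$ is a finite linear combination of $q_1,q_2,\dots$ with constant coefficients.

\noindent Every hierarchy $\mathcal H_c$ contains a Hamiltonian with density equivalent to one of the six in (\ref{six}).
\end{theorem}

Finally, for the densities of \cite{GFN} the existence of hydrodynamic reductions can be replaced by the existence of one higher symmetry.

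\begin{theorem}\label{t4}
Let $n=1$, $p_1=u$. Suppose that at the origin $h_{ww}\ne0$ and some third derivative of $h(u,w)$ is non-zero. If the equation is integrable, its symmetries are exactly the flows of its hierarchy $\mathcal H_c$. Otherwise, every symmetry is a linear combination of $u_x,u_y,u_t$.
\end{theorem}

The proof is in Section \ref{s4}. Explicit densities are listed in Section \ref{ex}.

\section{Proofs}

We use three results of \cite{GFN} on the case $n=1$, $p_1=u$. The first is the list (\ref{six}). The second is that the GT-system, which consists of $\partial_iw=\mu^i\partial_iu$ and
\begin{equation}\label{GT}
\partial_j\mu^i=\frac{c(\mu^i,\mu^i,\mu^j)}{\mu^j-\mu^i}\,\partial_ju,\qquad
\partial_i\partial_ju=\frac{c(\mu^i,\mu^i,\mu^j)+c(\mu^i,\mu^j,\mu^j)}{(\mu^j-\mu^i)^2}\,\partial_iu\,\partial_ju
\end{equation}
with $c=(\partial_u+\mu\partial_w)^3h/h_{ww}$, is involutive if and only if
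\begin{equation}\label{old}
c_w=0,\qquad h_{ww}h_{uuuu}=4h_{uww}h_{uuu}-3h_{uuw}^2 .
\end{equation}
The third is that (\ref{old}) is itself involutive, so any 3-jet with $h_{ww}\neq0$ extends to a solution.

Writing $c=\gamma_0+3\gamma_1\mu+3\gamma_2\mu^2+\gamma_3\mu^3$, equation (\ref{ode}) becomes
\begin{equation}\label{comp}
\gamma_{0,u}=3(\gamma_0\gamma_2-\gamma_1^2),\quad \gamma_{1,u}=\gamma_0\gamma_3-\gamma_1\gamma_2,\quad \gamma_{2,u}=\gamma_1\gamma_3-\gamma_2^2,\quad\gamma_{3,u}=0.
\end{equation}
Substituting $\gamma_j=\partial_u^{3-j}\partial_w^jh/h_{ww}$ shows that (\ref{old}) is equivalent to $c_w=0$ together with (\ref{ode}), that is, to (\ref{I1}). In this case (\ref{I2}) and (\ref{I3}) hold identically.

We first determine the GT-system and then find all equations attached to it. This order of work was proposed by Odesskii and Sokolov \cite{OS}.

\subsection{Integrability conditions: proof of Theorem \ref{t1}}\label{s1}

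\noindent{\bf Two-component reductions.} Inserting (\ref{red}) into (\ref{comm}) gives
\begin{equation}\label{T}
\Gamma_{ij}=\frac{T(\mu^i,\mu^j)}{(\mu^j-\mu^i)^2}\,\partial_ju,\qquad T(\mu,\nu)=\frac{r_\nu\lambda(\mu)}{\Lambda},\qquad \Lambda=\lambda[\mu,\mu,\nu].
\end{equation}
By (\ref{comm}), the compatibility conditions of $\partial_ig=\lambda^i\partial_iu$ and $\partial_iW=\mu^i\partial_i\Pi$ are
\begin{equation}\label{lap}
\partial_i\partial_ju=\Gamma_{ij}\partial_iu+\Gamma_{ji}\partial_ju,\qquad 
\partial_i\partial_j\Pi=\Gamma_{ij}\partial_i\Pi+\Gamma_{ji}\partial_j\Pi .
\end{equation}
The first equation completes the GT-system. Since $\partial_i\Pi=\pi(\mu^i)\partial_iu$, the second is equivalent to
\begin{equation}\label{D}
\Big(r_\nu+\frac{T(\mu,\nu)}{\nu-\mu}\,\partial_\mu\Big)\pi(\mu)=\frac{T(\nu,\mu)}{(\nu-\mu)^2}\big(\pi(\nu)-\pi(\mu)\big)
\end{equation}
with $\mu=\mu^i$, $\nu=\mu^j$. Assume that the system is integrable. Then (\ref{D}) holds identically in $U,\mu,\nu$.

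\medskip
\noindent{\bf The Hamiltonian identity.} Let $\langle\cdot,\cdot\rangle$ be the symmetric bilinear form pairing the $w_k$-component with the $v_k$-component. Then $dF=g\,du+\langle\Pi,dW\rangle$. Evaluating $d(dF)=0$ on $r_\mu,r_\nu$ gives
\begin{equation}\label{bez}
\langle\pi(\mu),\pi(\nu)\rangle=\lambda[\mu,\nu],\qquad\text{hence}\qquad\langle\pi(\mu),\pi(\mu)\rangle=\lambda'(\mu).
\end{equation}
Apply the operator on the left of (\ref{D}) to the second identity. By (\ref{D}), (\ref{bez}) and $r_\nu\lambda=T\Lambda$,
$$
\frac{2T(\nu,\mu)\Lambda}{\nu-\mu}=\partial_\mu\big(T(\mu,\nu)\Lambda\big)+\frac{T(\mu,\nu)\lambda''(\mu)}{\nu-\mu}.
$$
Since $(\nu-\mu)\partial_\mu\Lambda+\lambda''(\mu)=2\Lambda$, the dispersion polynomial cancels and we are left with
\begin{equation}\label{J}
T(\nu,\mu)=T(\mu,\nu)+\tfrac12(\nu-\mu)\,\partial_\mu T(\mu,\nu).
\end{equation}

\medskip
\noindent{\bf Solution of (\ref{J}).} Fix a generic $U$, where $\lambda$ has its maximal degree $D\ge2$. The polynomial $\Lambda$ has degree $D-2$ in $\mu$, with a non-zero leading coefficient independent of $\nu$. It equals $\lambda''/2$ on the diagonal. Hence every irreducible factor of $\Lambda$ depends on $\mu$ and is not proportional to $\nu-\mu$.

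Suppose that $T$ has a pole, and let $e\geq1$ be its largest pole order along an irreducible curve. Along that curve the right-hand side of (\ref{J}) has a pole of order $e+1$, while all poles of the left-hand side have order at most $e$. This is impossible, so $T$ is a polynomial. As $\deg_\mu r_\nu\lambda\le D$, it has degree at most two in $\mu$.

The terms in $\mu^2$ now cancel on the right of (\ref{J}), so $T$ is affine in its second argument. Differentiating (\ref{J}) in $\nu$ at $\nu=\mu$ gives $\partial_\mu T=2\partial_\nu T$ on the diagonal. Therefore, with $c(\mu)=T(\mu,\mu)$,
$$
T(\mu,\nu)=c(\mu)+\tfrac13(\nu-\mu)c'(\mu)=c(\mu,\mu,\nu),\qquad\deg c\le3.
$$
Thus (\ref{T}) and (\ref{D}) become (\ref{I2}) and (\ref{I3}), and the GT-system consists of (\ref{red}) and (\ref{GT}). The coefficients of $c$ are analytic at the origin: they are found by evaluating $c(\mu)=2r_\mu\lambda(\mu)/\lambda''(\mu)$ at four values of $\mu$ where $\lambda''\ne0$.

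\medskip
\noindent{\bf Three-component reductions.} The remaining compatibility conditions are those of (\ref{GT}) for distinct $i,j,k$. At a given point they involve the system only through the values of $c$ and $r_\nu c$. Put $\varepsilon_\nu=r_\nu c-\frac12cc''+\frac13c'^2$. The conditions hold when $\varepsilon_\nu=0$, since every value of $c$ is realised by a solution of (\ref{old}). Consequently, in general $\partial_k\partial_j\mu^i=\partial_j\partial_k\mu^i$ reduces to
$$
\frac{\varepsilon_{\mu^k}(\mu^i,\mu^i,\mu^j)}{\mu^j-\mu^i}=\frac{\varepsilon_{\mu^j}(\mu^i,\mu^i,\mu^k)}{\mu^k-\mu^i}.
$$
The residue at $\mu^j=\mu^i$ gives $\varepsilon_{\mu^k}=0$, which is (\ref{I1}).

Conversely, (\ref{I2}) puts the GT-system in the form (\ref{red}), (\ref{GT}). Then (\ref{I3}) gives the two-index compatibility conditions (\ref{D}), and (\ref{I1}) gives the three-index ones. \qed

\subsection{Commuting Hamiltonians and Lax pairs: proof of Theorem \ref{t2}}\label{s2}

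\noindent{\bf The densities.} By (\ref{comp}), the degree of $c$ in $\mu$ is constant for small $u$. Put $\mu=z\alpha$. Then $s(\mu,u)/s_0$ is analytic and non-zero near $(\alpha,u,1/z)=(1,0,0)$. The function $\Phi=z^{-2}s_0^2\big(Q(z\alpha,u)-Q(z,0)\big)$ vanishes at $\alpha=1$, $u=0$, and at fixed $z$
$$
d\Phi=(s_0/s)^2\Big(\alpha\,d\alpha+z^{-2}\big(c-\tfrac13\mu c'\big)du\Big).
$$
Since $\deg(c-\frac13\mu c')\le2$, the function $\Phi$ is analytic near $(1,0,0)$, and $\Phi_\alpha\neq0$ there. The first equation in (\ref{gen}) reads $\Phi=-c_0(z)\sum q_kz^{-k-2}$, with a power series in $1/z$ on the right. By the implicit function theorem, $m/z$ is an invertible power series in $1/z$. Each of its coefficients is analytic in $u$ and finitely many $q_k$.

Unless another argument is shown, $P,Q,s$ are now evaluated at $(m,u)$, and $d$ is taken at fixed $z$. The relation $dP=(dQ-s\,du)/m$ shows that $P$ has the expansion stated in (\ref{gen}), with $\rho_k(0)=0$ and
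\begin{equation}\label{drho}
\sum d\rho_k\,z^{-k}=\frac1m\Big(\frac s{s_0}\,du+\sum dq_k\,z^{-k}\Big).
\end{equation}
Hence $\rho_k$ depends only on $u,q_1,\dots,q_{k-1}$.

Define $r_\mu$ on the $(u,q)$-space by $r_\mu u=1$, $r_\mu q_k=\mu\,r_\mu\rho_k$. From (\ref{drho}),
\begin{equation}\label{orig}
r_\mu\rho_k=\mu^{k-1},\qquad r_\mu q_k=\mu^k\qquad\text{at the origin}.
\end{equation}
Define functions $g_k(u,q)$ by
$$
\phi=\frac{s_0\,m_z}{s}=\sum_{k\ge1}g_kz^{1-k}.
$$
The following statement is verified in the Appendix.

\begin{proposition}\label{p1}
The polynomials $\pi_k=r_\mu\rho_k$ satisfy (\ref{I3}), the polynomials $\lambda_k=r_\mu g_k$ satisfy (\ref{I2}), and $r_\mu\phi=\phi\,c(\mu,\mu,m)/(\mu-m)^2$.
\end{proposition}

Since $\pi_1=d\rho_1/du$ does not depend on $\mu$, (\ref{I3}) shows that it is constant. By (\ref{orig}), $\rho_1=u$.

\medskip
\noindent{\bf Variational derivatives.} From (\ref{PQ}) we have $P_z=m_z/s^2$ and $Q_z=mP_z$. Therefore
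\begin{equation}\label{var}
s_0(P_z\,dQ-Q_z\,dP)=\phi\,du.
\end{equation}
Differentiating (\ref{gen}) in $z$ gives
$$
s_0^2P_z=1+\sum_j\rho_jb_j,\qquad s_0^2Q_z=z+\sum_jq_jb_j,\qquad b_j=z^{-j-1}\big(jc_0(z)-\tfrac13zc_0'(z)\big).
$$
Here $b_1=O(1)$ and $b_j=O(z^{2-j})$. Let $M^l_{kj}$ be the coefficient of $z^{1-l+k}$ in $b_j$. It vanishes unless $k<l$ and $j\le l$. The coefficient of $z^{1-l}$ in (\ref{var}) gives
$$
d\rho_l+\sum_k(M^lq)_k\,d\rho_k=g_l\,du+\sum_k\big(\delta_{k,l-1}+(M^l\rho)_k\big)dq_k .
$$
In terms of $F=\rho_l+\sum v_k\rho_k$, this says that
\begin{equation}\label{adj}
F_u=g_l,\qquad F_{q_k}=(M^l\rho)_k+\mathrm{const}\qquad\text{when }v=M^lq.
\end{equation}
So $v=M^lq$ solves $v_k=\Theta F_{q_k}$, and $\delta H_l/\delta u=g_l$. The same relations hold for the densities $u^2/2$ and $uq_1/2$, with $g_l$ replaced by $u$ and $q_1$ respectively. In the first case $M=0$, and in the second the only non-zero entry is $M_{11}=\frac12$.

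\medskip
\noindent{\bf Proof of (a).} At the origin $m=z$ and $\phi=1$, so Proposition \ref{p1} gives
$$
\lambda_k=(k-2)\mu^{k-3}c_0(\mu)+\tfrac13\mu^{k-2}c_0'(\mu),\qquad k\ge2.
$$
For $k\ge5-\deg c_0$ this polynomial has degree exactly $k-3+\deg c_0$, so all degrees from two upwards occur. The densities $u^2/2$ and $uq_1/2$ generate the translations in $x$ and $y$, with dispersion polynomials $1$ and $\mu$.

\medskip
\noindent{\bf Proof of (b).} Let $h$ be a combination of $u^2,uq_1,\rho_1,\dots,\rho_{n+1}$, and take $w_k=q_k$, $p_k=\rho_k$. For a constant vector $\beta\in\mathbb C^n$, let $M(\beta)$ be the matrix attached by linearity to $h+\sum\beta_k\rho_k$. Consider the map
$$
(u,q)\mapsto U,\qquad w_k=q_k,\qquad v_k=\beta_k+(M(\beta)q)_k\qquad(k\le n).
$$
By (\ref{adj}) it takes $r_\mu$ to $r_\mu$. It pulls back the components of $\pi$ to constant linear combinations of the $\pi_k$, and $\lambda$ to such a combination of $1,\mu,\lambda_k$. Hence (\ref{I2}) and (\ref{I3}) hold on its image, with $c=c(\mu,u)$. As $\beta$ varies, these images cover a neighbourhood of the origin. Condition (\ref{I1}) is (\ref{ode}), so Theorem \ref{t1} applies.

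\medskip
\noindent{\bf Proof of (c).} We claim that the flow of $H_l$ has the Lax pair
$$
S_x=P(\mu,u),\quad S_y=Q(\mu,u),\quad S_t=B_l(\mu),\qquad B=\sum_lB_lz^{1-l}=\frac{s(\mu,u)\,\phi}{m-\mu}.
$$
Each $B_l$ is $s(\mu,u)$ times a polynomial in $\mu$. By (\ref{PQ}), the condition $S_{xy}=S_{yx}$ reads
$$
\mu_y-\mu\mu_x=V(\mu),\qquad V(\mu)=c\,u_x+\tfrac13c'\,(u_y-\mu u_x).
$$
Together with (\ref{ode}), it implies $(\partial_y-\mu\partial_x)\ln s(\mu,u)=\frac12V'(\mu)$. The series $m$ satisfies the same two equations as $\mu$, because $q_{k,x}=\rho_{k,y}$. Hence
$$
(\partial_y-m\partial_x)\ln\phi=m_x+\tfrac12V'(m),\qquad(\partial_y-\mu\partial_x)\ln(m-\mu)=m_x+V[m,\mu].
$$
As $V$ is at most quadratic, $V[m,\mu]=\frac12\big(V'(m)+V'(\mu)\big)$. Combining these formulae gives $(\partial_y-\mu\partial_x)\ln B=(m-\mu)\phi_x/\phi$, that is,
\begin{equation}\label{lax}
(\partial_y-\mu\partial_x)B_l=s(\mu,u)\,g_{l,x}.
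\end{equation}
By (\ref{PQ}), the remaining compatibility condition is $(\partial_y-\mu\partial_x)B_l=s(\mu,u)\,u_t$. It is thus equivalent to $u_t=g_{l,x}$, as claimed. For the two translations one takes $S_t=P$ and $S_t=Q$, and the general case follows by linearity.

Now differentiate (\ref{gen}) along the flow $u_t=g_{l,x}$. This gives $\Theta P_t=Q_t=mP_t+s\,g_{l,x}$. By (\ref{lax}) with $\mu=m$, the difference $Z=P_t-\partial_xB_l(m)$ satisfies $\Theta Z=mZ$. But $Z/s_0$ is a Laurent series in $1/z$, and multiplication by $m$ raises its top degree. Hence $Z=0$. Each $\rho_{k,t}$ is therefore an $x$-derivative, and $\{H_k,H_l\}=0$. Translations preserve all the Hamiltonians, which completes the proof. \qed

\subsection{Classification: proof of Theorem \ref{t3}}\label{s3}

Let $c_0$ be the value at the origin of the cubic from Theorem \ref{t1}, and let $\tilde c(\mu,u)$ be the solution of (\ref{ode}) with this initial value. If $c_0\ne0$, build $q_k,\rho_k,g_k$ from $\tilde c$ as in Section \ref{s2}. If $c_0=0$, take $\rho_k=g_k=q_{k-1}$ with $q_0=u$; then (\ref{I2}), (\ref{I3}) and (\ref{orig}) hold trivially. Denote the vector fields on the $(u,q)$-space by $\tilde r_\mu$.

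Write $\pi(\mu)=\sum A_k\mu^{k-1}$ at the origin, with $A_k\in\mathbb C^{2n}$, and put
$$
\tilde W=\sum A_kq_k,\qquad\tilde\Pi=\Pi(0)+\sum A_k\rho_k .
$$
Choose a linear combination $\tilde g$ of $1,u,q_1,g_k$ such that $\tilde g=g$ and $\tilde r_\mu\tilde g=\lambda$ at the origin. This is possible by Theorem \ref{t2}(a), or by (\ref{orig}) if $c_0=0$. All these functions depend on finitely many variables $u,q_1,\dots,q_N$. We claim that
\begin{equation}\label{id}
\Pi(u,\tilde W)=\tilde\Pi,\qquad g(u,\tilde W)=\tilde g .
\end{equation}

Consider the two lists of functions
$$
X=(u,W,\Pi,g,c,\pi,\lambda),\qquad\tilde X=(u,\tilde W,\tilde\Pi,\tilde g,\tilde c,\tilde r_\mu\tilde\Pi,\tilde r_\mu\tilde g),
$$
defined on the $U$-space and the $(u,q)$-space respectively. Polynomials are represented by their coefficients. The right-hand sides of (\ref{I2}) and (\ref{I3}) do not raise the degree in $\mu$. So (\ref{I1})--(\ref{I3}) and the relations
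$$
r_\nu u=1,\qquad r_\nu W=\nu\pi(\nu),\qquad r_\nu\Pi=\pi(\nu),\qquad r_\nu g=\lambda(\nu)
$$
form a closed finite system $r_\nu X=\Psi_\nu(X)$, with $\Psi_\nu$ polynomial. By Proposition \ref{p1}, $\tilde r_\nu\tilde X=\Psi_\nu(\tilde X)$ with the same $\Psi_\nu$. By (\ref{orig}) and our choices, $X(0)=\tilde X(0)$.

Fix distinct numbers $\nu_0,\dots,\nu_N$. Starting from the origin, follow the fields $\tilde r_{\nu_0},\dots,\tilde r_{\nu_N}$ in turn for small times, arriving at a point $(u,q)$. Follow $r_{\nu_0},\dots,r_{\nu_N}$ for the same times, arriving at $U$. Uniqueness for ordinary differential equations gives $X(U)=\tilde X(u,q)$, and the first four entries of this equality give (\ref{id}) at $(u,q)$. By (\ref{orig}), the vectors $\tilde r_{\nu_i}$ at the origin form a Vandermonde matrix. The points $(u,q)$ so obtained therefore fill a neighbourhood of the origin, which proves (\ref{id}).

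Now substitute $q_k=\Theta\rho_k$. By (\ref{id}), $\tilde W$ solves the triangular system $W=\Theta\Pi(u,W)$, whose solution is unique. Hence $W=\sum A_kq_k$ and $\delta H/\delta u=\tilde g$. If $c_0=0$, then $q_k=\Theta^ku$ and we are in case (a). Otherwise $H\in\mathcal H_{\tilde c}$, which is case (b).

Finally, any $c_0\neq0$ is the cubic at the origin of a solution $h^*(u,w)$ of (\ref{old}). By what has just been proved, $\int h^*dxdy$ lies in the corresponding hierarchy. The density $h^*$ is not quadratic, so it is equivalent to one of (\ref{six}). \qed

\subsection{Higher symmetries: proof of Theorem \ref{t4}}\label{s4}

The proof combines Theorems \ref{t2} and \ref{t3} with a resonance argument of the kind introduced by Zakharov and Schulman \cite{ZS}. Write the equation as $u_t=E$, let $K$ be a symmetry, and let $E_N,K_N$ be their symbols of degree $N$. Put
$$
\xi_0=-\sum_{i=1}^N\xi_i,\qquad\eta_0=-\sum_{i=1}^N\eta_i,\qquad\mu_i=\eta_i/\xi_i\quad(0\le i\le N).
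$$
Since $E=(h_u)_x+(h_w)_y$, we have
\begin{equation}\label{EN}
E_N=-\frac{\xi_0}{N!}\,\prod_{i=0}^N(\partial_u+\mu_i\partial_w)\,h\,\Big|_{u=w=0}.
\end{equation}
For a symbol $\kappa$ of degree one, set $\Delta_N\kappa=\sum_{i=1}^N\kappa(\xi_i,\eta_i)-\kappa(-\xi_0,-\eta_0)$. In degree $N\geq2$, commutativity of the two flows reads
\begin{equation}\label{rec}
K_N\,\Delta_NE_1-E_N\,\Delta_NK_1=\text{an expression in }E_j,K_j\text{ with }2\le j<N,
\end{equation}
where the right-hand side is zero for $N=2$. We have $\Delta_NE_1=h_{ww}(0)\sum_{i=0}^N\xi_i\mu_i^2\not\equiv0$. Hence a symmetry is determined by its linear part $K_1$.

Take $N=2$ and $\mu_1=\mu_2=\mu$. Then $\Delta_2E_1=0$, while $E_2\ne0$ for generic $\mu$ by the assumption on third derivatives. Thus $K_1(\xi,\mu\xi)$ is additive in $\xi$. It is a Laurent polynomial in $\xi$ and a polynomial in $\mu$, so $K_1=\xi\,\ell(\eta/\xi)$ for some polynomial $\ell$.

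\medskip
\noindent{\bf Case 1: the equation is integrable.} By Theorem \ref{t3}, $H\in\mathcal H_c$. By Theorem \ref{t2}, all flows of $\mathcal H_c$ are symmetries, and one of them has linear part $K_1$. It must equal $K$.

\medskip
\noindent{\bf Case 2: the equation is not integrable.} Let $h^*$ be the solution of (\ref{old}) with the same 3-jet as $h$. The lowest non-zero term of $h-h^*$ has some degree $N+1\ge4$. Let $u_t=E^*$ be the equation with density $h^*$, and let $K^*$ be its symmetry with linear part $K_1$, which exists as in Case 1. By (\ref{rec}), $K_j=K_j^*$ for $j<N$, and
\begin{equation}\label{obs}
h_{ww}(0)\,(K_N-K_N^*)\sum_{i=0}^N\xi_i\mu_i^2=(E_N-E_N^*)\sum_{i=0}^N\xi_i\,\ell(\mu_i).
\end{equation}

Suppose that $\deg\ell\ge3$. Fix generic $\mu_0,\dots,\mu_N$, and let $L$ be the space of vectors $(\xi_0,\dots,\xi_N)$ with $\sum\xi_i\mu_i^j=0$ for $j=0,1,2$. A linear form $\sum y_i\xi_i$ vanishes on $L$ only if all third divided differences of the values $y_i$ at the nodes $\mu_i$ vanish. This fails for $y_i=\ell(\mu_i)$. It also fails for each form $\xi_I$, where $I$ is a non-empty proper subset of $\{0,\dots,N\}$: a divided difference involving $i\in I$ and $j\notin I$ has a pole at $\mu_i=\mu_j$, so it is generically non-zero.

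Choose a point of $L$ where none of these forms vanishes, and put $\eta_i=\mu_i\xi_i$. At this point $K_N-K_N^*$ is finite, so the left-hand side of (\ref{obs}) is zero. The right-hand side is non-zero by (\ref{EN}), a contradiction. Hence $\deg\ell\le2$. Then $K$ has the same linear part as a combination of $u_x,u_y,E$, and so coincides with it. \qed

\section{Explicit form of the hierarchies}\label{ex}

The cubics of the six hierarchies are collected in Table 1, where $\zeta$ and $\wp$ are the Weierstrass functions of $u$ with $g_2=0$. In rows 3, 5 and 6 the base point $u=0$ is replaced by a point $u_0$ at which $c$ is regular.

\begin{center}
{\footnotesize Table 1: Solutions of equation (\ref{ode}) for the densities (\ref{six})}\\[1ex]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|l|}
\hline
&Density $h(u,w)$&Cubic $c(\mu,u)$\\ \hline
1&$\frac12w^2+\frac16u^3$&$1$\\
2&$w^2+u^2w-\frac14u^4$&$3(\mu-u)$\\
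3&$uw^2+\beta u^7$&$3\mu^2/u+105\beta u^3$\\
4&$e^w$&$\mu^3$\\
5&$ue^w$&$\mu^3+3\mu^2/u$\\
6&$\sigma(u)e^w$&$(\mu+\zeta)^3-3\wp\cdot(\mu+\zeta)-\wp_u$\\ \hline
\end{tabular}
\end{center}

\noindent{\bf Example 1: the quartic density.} In row 2 we have $P=s$ and $Q=uP+P^4/12$. Relations (\ref{gen}) become
$$
uA+\frac z4(A^4-1)=-\sum q_kz^{-k},\qquad A=1-\sum\rho_kz^{-k}.
$$
The first densities are
$$
\rho_2=q_1+\tfrac12u^2,\qquad\rho_3=q_2+2uq_1,\qquad\rho_4=q_3+2u\rho_3+\tfrac32\rho_2^2-3u^2\rho_2+\tfrac14u^4.
$$
Using $\int uq_2=\int q_1\rho_2$ and $q_1=w$, we recover $H_4=\frac72\int(w^2+u^2w-\frac14u^4)\,dxdy$.

\medskip
\noindent{\bf Example 2: the exponential densities.} Let $h=a(u)e^w$ with $a=1$, $u$ or $\sigma(u)$. Then $s=\mu+a_u/a+O(1/\mu)$, and we may take $Q=\ln(a\mu)+O(1/\mu)$ and $P=-u-1/\mu+O(\mu^{-2})$. As a function of $Q$ and $u$,
$$
-P=u+\sum_{j\ge1}a_j(u)e^{-jQ},\qquad a_1=a.
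$$
By (\ref{PQ}) it satisfies $P_{QQ}+P_QP_u^2=0$, which determines the $a_j$ recursively:
$$
a_2=aa_u,\qquad a_3=\tfrac16a(7a_u^2+2aa_{uu}),\qquad\dots
$$
Use $\epsilon=e^{-Q(z,u_0)}$ instead of $1/z$ as the expansion parameter in (\ref{gen}). This replaces $q_k,\rho_k$ by constant triangular combinations $w_k,p_k$, up to additive constants in $p_k$. We obtain $w_k=\Theta p_k$ with
$$
\sum_{k\ge1}p_k\epsilon^{k-1}=u+\sum_{j\ge1}a_j(u)\,\epsilon^j\exp\Big(j\sum_{k\ge1}w_k\epsilon^{k-1}\Big).
$$
The functions $p_k$ are also the commuting Hamiltonian densities:
\begin{align*}
p_2&=ae^{w_1},\\
p_3&=aw_2e^{w_1}+aa_ue^{2w_1},\\
p_4&=a\big(w_3+\tfrac12w_2^2\big)e^{w_1}+2aa_uw_2e^{2w_1}+\tfrac16a(7a_u^2+2aa_{uu})e^{3w_1}.
\end{align*}
Here $p_2$ is the original density and $p_3$ is the commuting density found in \cite{GFN}.

\section{Appendix: proof of Proposition \ref{p1}}

All identities below are between series in $1/z$. By (\ref{gen}), $r_\nu Q=\nu\,r_\nu P$. Combined with (\ref{PQ}), this gives
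\begin{equation}\label{loew}
r_\nu P=\frac{s}{\nu-m},\qquad r_\nu m=\frac{c(m)}{\nu-m}+\frac{c'(m)}3.
\end{equation}
For $c=1$ this is the L\"owner equation of \cite{GT}. Put $a=\mu-m$ and $b=\nu-m$, and now let $\gamma_j$ denote the coefficients of $c$ expanded about $m$:
$$
c(m+a)=\gamma_0+3\gamma_1a+3\gamma_2a^2+\gamma_3a^3.
$$
At fixed $m$ they still satisfy (\ref{comp}). Denote $r_\nu$ by a dot. Then (\ref{comp}) and (\ref{loew}) give
\begin{gather*}
\dot m=\frac{\gamma_0}b+\gamma_1,\qquad\dot\gamma_0=3\gamma_0\Big(\frac{\gamma_1}b+\gamma_2\Big),\\
\dot\gamma_1=\frac{2\gamma_0\gamma_2}b+\gamma_0\gamma_3+\gamma_1\gamma_2,\qquad\dot\gamma_2=\frac{\gamma_0\gamma_3}b+2\gamma_1\gamma_3-\gamma_2^2.
\end{gather*}

\noindent{\bf Condition (\ref{I3}).} Up to the factor $-s_0$, the generating series of the $\pi_k$ is $\pi=r_\mu P=s/a$. Since $s^3=\gamma_0$,
$$
\frac{\dot\pi}{\pi}=\frac{\gamma_1}b+\gamma_2+\frac{\dot m}a=\frac{\gamma_0+\gamma_1(a+b)+\gamma_2ab}{ab}=\frac{c(\mu,\nu,m)}{ab}.
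$$
The right-hand side of (\ref{I3}), divided by $\pi$, equals
$$
\frac{b\,c(\mu,\nu,\mu)-a\,c(\mu,\nu,\nu)}{(b-a)\,ab}.
$$
The two expressions agree because the polar form is affine in its last argument.

\medskip
\noindent{\bf Condition (\ref{I2}).} Differentiating $\dot m$ in $z$ gives $\dot m_z/m_z=\gamma_0/b^2+3\gamma_1/b+2\gamma_2$. Therefore
$$
\frac{\dot\phi}{\phi}=f(b),\qquad f(b)=\frac{\gamma_0}{b^2}+\frac{2\gamma_1}b+\gamma_2=\frac{c(\nu,\nu,m)}{(\nu-m)^2},
$$
which is the last claim of the proposition. The generating series of the $\lambda_k$ is thus $\lambda=\phi f(a)$, and
\begin{align*}
\frac{\dot\lambda}\phi&=f(a)f(b)+\dot m\Big(\frac{2\gamma_0}{a^3}+\frac{2\gamma_1}{a^2}\Big)+\frac{\dot\gamma_0}{a^2}+\frac{2\dot\gamma_1}a+\dot\gamma_2\\
&=\frac{2\gamma_0(\gamma_0+\gamma_1b)}{a^3b}+\frac{\gamma_0^2+7\gamma_0\gamma_1b+(4\gamma_0\gamma_2+2\gamma_1^2)b^2}{a^2b^2}\\
&\quad+\frac{2\gamma_0\gamma_1+4(\gamma_1^2+\gamma_0\gamma_2)b+(4\gamma_1\gamma_2+2\gamma_0\gamma_3)b^2}{ab^2}+\frac{(\gamma_0+2\gamma_1b)(\gamma_2+\gamma_3b)}{b^2}.
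\end{align*}
This is the product of
$$
c(\mu,\mu,\nu)=\gamma_0+\gamma_1b+2a(\gamma_1+\gamma_2b)+a^2(\gamma_2+\gamma_3b)
\quad\text{and}\quad
\frac{\lambda[\mu,\mu,\nu]}\phi=\frac{2\gamma_0}{a^3b}+\frac{\gamma_0+2\gamma_1b}{a^2b^2},
$$
as required. \qed

\end{document}
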